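\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Div}{\operatorname{Div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Finitary cocycle superrigidity and three-colorings]{Divergence, Finitary Cocycle Superrigidity and the Coding Radius of Three-Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holroyd, Schramm and Wilson asked which moments of the coding radius $R$ can be finite for a proper $3$-coloring of $\Z^d$, $d\geq2$, that is a finitary factor of an i.i.d.\ process. We show that these are exactly the moments of order less than $1$, and we find the logarithmic correction: such a coloring with $\PP(R>r)=O((\log r)^\beta/r)$ exists if and only if $\beta>1$. The obstruction is cohomological. Adapting the divergence argument of Chung and Jiang, we prove that a finitary cocycle over a Bernoulli shift of a one-ended group is cohomologous to a homomorphism if its coding radius has finite mean and its tail decays faster than the divergence grows. For $\Z^d$, a multiscale argument shows that a tail $O(\log r/r)$ is already enough.
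\end{abstract}
\maketitle

\section{Introduction}

For many nonamenable groups, Popa's superrigidity theorem \cite{Popa} untwists every measurable cocycle over a Bernoulli shift with a countable target group. For $\Z^d$ this fails, but Schmidt \cite{Schmidt} showed that sufficiently regular cocycles over full shifts still untwist when $d\geq2$. His result was extended to continuous cocycles over one-ended groups in \cite{CJ1,Cohen}. Chung and Jiang \cite{CJ2} then treated H\"older cocycles by the following idea. A homoclinic pair of configurations has one holonomy for each direction to infinity. Two directions can be joined, far from the origin, by a path whose length is bounded by the divergence function. If this length times the error made at each step tends to zero, then all the holonomies agree.

Here we apply that idea to a problem in probability. Place i.i.d.\ labels on $\Z^d$. A \emph{finitary $q$-coloring} is a translation-equivariant rule which produces from the labels a proper $q$-coloring of the nearest-neighbor graph, in such a way that the color of the origin is determined by the labels within an almost surely finite distance. The least such distance is the \emph{coding radius} $R$. Holroyd, Schramm and Wilson \cite{HSW} proved that for $q\geq4$ the optimal tail of $R$ is the reciprocal of a tower function. For $q=3$ and $d\geq2$ they proved that $\EE R^2=\infty$ always, and that $\EE R^\alpha<\infty$ is possible for some small $\alpha>0$. They asked for the critical value of $\alpha$ in each dimension. Greb\'ik and Rozho\v n \cite{GR}, who answered three other questions from \cite{HSW}, improved the construction to a tail $r^{-1+o(1)}$. We are not aware of an improvement of the lower bound. Our main theorem sharpens both sides.

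\begin{thm}\label{T-color}
Let $d\geq2$ and $\beta\in\mathbb R$. There is a finitary $3$-coloring of $\Z^d$ with
\[
\PP(R>r)=O\Big(\frac{(\log r)^\beta}{r}\Big)\qquad(r\to\infty)
\]
if and only if $\beta>1$.
\end{thm}

By Markov's inequality, this answers the question from \cite{HSW}.

\begin{cor}
Let $d\geq2$ and $\alpha>0$. A finitary $3$-coloring of $\Z^d$ with $\EE R^\alpha<\infty$ exists if and only if $\alpha<1$.
\end{cor}

The height function of a $3$-coloring is a cocycle which is not cohomologous to a homomorphism. So the negative half of Theorem \ref{T-color} is a superrigidity statement, and we prove it in two steps. The first is a finitary counterpart of the main theorem of \cite{CJ2}. The terms are defined in Section \ref{S-prelim}.

\begin{thm}\label{T-div}
Let $G$ be a finitely generated one-ended group. Let $c$ be a cocycle over a Bernoulli shift of $G$, with values in a countable group and with coding radius $R$. Assume that

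(1) $\EE R<\infty$;

(2) $\liminf_{n\to\infty}\Div(7n)\,\PP(R>n)=0$.

\noindent Then $c$ is measurably cohomologous to a homomorphism.
\end{thm}

For $\Z^d$, condition (1) implies (2). The second step goes beyond the first moment.

\begin{thm}\label{T-Zd}
Let $d\geq2$. Every cocycle over a Bernoulli shift of $\Z^d$, with values in a countable group and with $\PP(R>r)=O(\log r/r)$, is measurably cohomologous to a homomorphism.
\end{thm}

Several ingredients come from earlier work. The scheme of holonomies, divergence and specification is that of \cite{CJ2}, with geodesics replacing cyclic subgroups as in \cite{Cohen}. Height functions and finitary nets were used for this problem in \cite{HSW}. Accumulating the tortuosity of a random path over many scales goes back to Aizenman and Burchard \cite{AB}. Completing a partial solution on small clusters is the shattering method of Beck \cite{Beck}. Our construction uses partitions whose boundaries have bounded overlap, in the spirit of the orthogonal marker regions of Gao and Jackson \cite{GJ}.

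Section \ref{S-prelim} fixes notation and contains two standard lemmas. In Section \ref{S-hol} we construct the holonomies and prove Theorem \ref{T-div}. Theorems \ref{T-Zd} and \ref{T-color} are proved in Sections \ref{S-Zd} and \ref{S-color}. The last section gives examples, including domino tilings and a gap theorem for all planar shifts of finite type.

\section{Preliminaries}\label{S-prelim}

Let $G$ be an infinite group with a finite symmetric generating set $S$. Its Cayley graph has edges $\{g,sg\}$, $s\in S$. We write $|g|$ for the word length and $B(r)=\{g:|g|\leq r\}$, so the ball of radius $r$ about $g$ is $B(r)g$. For $\Z^d$ we take $S=\{-1,0,1\}^d\setminus\{0\}$, so that $|\cdot|$ is the sup norm. Colorings always refer to the nearest-neighbor graph. The letter $C$ denotes a positive constant which may change from line to line.

\subsection{Divergence functions}
We use the normalization of \cite{DMS,CJ2}. Thus $\Div(n)$ is the least number such that, for all vertices $u,v,w$ with $\operatorname{dist}(u,v)\leq n$, some path of length at most $\Div(n)$ joins $u$ to $v$ and avoids the ball of radius $\operatorname{dist}(w,\{u,v\})/2-2$ about $w$. It is finite when $G$ has one end, and it is $O(n)$ for $\Z^d$, $d\geq2$.

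\subsection{Coding radius and finitary cocycles}
Let $(A,\nu)$ be a standard probability space. The Bernoulli shift is the action $(gx)_h=x_{hg}$ on $(X,\mu)=(A,\nu)^G$. We call the coordinates of $x$ \emph{labels}.

Let $\phi$ be a measurable map from $X$ to a countable set. Its \emph{coding radius} $R(x)$ is the least integer $r\geq0$ such that $\phi$ is almost surely constant conditionally on $x_{B(r)}$, and $\phi$ is \emph{finitary} if $R<\infty$ almost everywhere. We put
\[
\tau(r)=\mu(R>r).
\]
The event $\{R\leq r\}$ depends only on $x_{B(r)}$, and on it $\phi$ agrees almost everywhere with a function of $x_{B(r)}$. Hence, for any two random points $x,y$ which each have law $\mu$, almost surely
\begin{equation}\label{E-agree}
x_{B(R(x))}=y_{B(R(x))}\quad\Longrightarrow\quad\phi(x)=\phi(y).
\end{equation}

Let $H$ be a countable group. A \emph{cocycle} is a measurable map $c:G\times X\to H$ with $c(gh,x)=c(g,hx)c(h,x)$ almost everywhere. Its coding radius is that of $x\mapsto(c(s,x))_{s\in S}$. Cocycles $c,c'$ are \emph{cohomologous} if $c'(g,x)=b(gx)c(g,x)b(x)^{-1}$ for a measurable $b:X\to H$. We call $c$ \emph{trivial} if it is cohomologous to a homomorphism. The following criteria are due to Popa \cite{Popa}; see also \cite{Furman}.

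\begin{lem}\label{L-untwist}
A cocycle $c$ is trivial in each of the following cases.

(1) There is a measurable $F:X\times X\to H$ with $F(gx,gy)=c(g,x)F(x,y)c(g,y)^{-1}$ for all $g$ and $\mu\times\mu$-almost all $(x,y)$.

(2) $G$ is abelian and the restriction of $c$ to an infinite subgroup $G_0$ is trivial.
\end{lem}

\begin{proof}
(1) The event $F(x,y)F(x',y)^{-1}=F(x,y')F(x',y')^{-1}$ in $X^4$ is invariant. It has positive measure because $H$ is countable, so it is conull by ergodicity. Fixing typical $x',y'$ gives $F(x,y)=b(x)b'(y)^{-1}$ with $b,b'$ measurable. Then $b(gx)^{-1}c(g,x)b(x)=b'(gy)^{-1}c(g,y)b'(y)$, so both sides depend only on $g$.

(2) We may assume that $c(g,x)=\psi(g)$ for $g\in G_0$. Then $c(v,gx)=\psi(g)c(v,x)\psi(g)^{-1}$ for $v\in G$. So the event $c(v,x)=c(v,x')$ in $X^2$ is $G_0$-invariant. It has positive measure, and is therefore conull.
\end{proof}

\subsection{Marked nets}
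We need finitary nets with estimates that are uniform in the scale.

\begin{lem}\label{L-net}
There are constants $K,C$, depending only on $d$, with the following property. For every integer $r\geq1$ one can construct equivariantly from i.i.d.\ labels a set $Z\subseteq\Z^d$ with marks $\kappa:Z\to\{1,\dots,K\}$ such that, almost surely,

(1) distinct points of $Z$ are more than $r$ apart, and every site is within $2r$ of $Z$;

(2) distinct points with the same mark are more than $10r$ apart.

\noindent Moreover, the coding radius $R'$ of the marked set $Z\cap B(5r)$ satisfies $\PP(R'>tr)\leq Ce^{-t/C}$ for all $t>0$.
\end{lem}

\begin{proof}
We work in rounds. In each round every site is independently a candidate with probability $(2r)^{-d}$. A candidate is \emph{lone} if no other candidate of that round is within $10r$. A site is \emph{covered} if it is within $2r$ of a point accepted in an earlier round. We accept a lone candidate if some uncovered site is within $r$ of it, and give it the least mark not yet used within $10r$. Accepted points are more than $r$ apart, so $K=21^d$ marks suffice.

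In each round, a given cube of side $r$ contains a lone candidate with probability at least $1/C$. After such a round the whole cube is covered. This proves (1) and (2). Cover $B(6r)$ by $13^d$ cubes of side $r$, and let $t_0$ be the first round by which each has contained a lone candidate. No point of $B(5r)$ is accepted later. Each round uses information from distance at most $10r$, so $R'\leq17r+10rt_0$, and $t_0$ has an exponential tail uniformly in $r$.
\end{proof}

\section{Homoclinic pairs, holonomies and specification for Bernoulli shifts}\label{S-hol}

In this section $G$ and $c$ are as in Theorem \ref{T-div}. A \emph{homoclinic pair} is a pair $(x,y)$ of random points, each of law $\mu$, which agree outside a deterministic finite subset of $G$. Put
\[
\delta_{x,y}(g)=c(g,x)^{-1}c(g,y).
\]
If $c(s,gx)=c(s,gy)$, then $\delta_{x,y}(sg)=\delta_{x,y}(g)$. So \eqref{E-agree} gives, for $s\in S$,
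\begin{equation}\label{E-step}
\PP\big(\delta_{x,y}(sg)\neq\delta_{x,y}(g)\big)\leq\tau(r)\qquad\text{whenever $x$ and $y$ agree on }B(r)g.
\end{equation}
This estimate takes the place of H\"older continuity in \cite{CJ2}.

\begin{lem}\label{L-hol}
Let $(x,y)$ be a homoclinic pair. For every geodesic ray $\gamma$, the sequence $\delta_{x,y}(\gamma(t))$ is almost surely eventually constant. Any two rays almost surely give the same limit $h(x,y)$. If $(y,z)$ is also a homoclinic pair and $g\in G$, then almost surely
\begin{equation}\label{E-hol}
h(x,z)=h(x,y)h(y,z),\qquad h(gx,gy)=c(g,x)h(x,y)c(g,y)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma,\gamma'$ be geodesic rays. Choose $m$ such that both start in $B(m)$ and $x=y$ outside $B(m)$. Then $x$ and $y$ agree on the ball of radius $t-2m-1$ about $\gamma(t)$. Since $\sum_t\tau(t)=\EE R<\infty$, the first assertion follows from \eqref{E-step} and the Borel--Cantelli lemma.

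For large $n$, the points $\gamma(3n)$ and $\gamma'(3n)$ are at distance at most $7n$. Join them by a path of length at most $\Div(7n)$ avoiding the ball of radius $(3n-m)/2-2$ about the identity. For large $n$ this ball contains $B(n+m)$, so $x$ and $y$ agree within distance $n$ of the path. By \eqref{E-step},
\[
\PP\big(\delta_{x,y}(\gamma(3n))\neq\delta_{x,y}(\gamma'(3n))\big)\leq\Div(7n)\tau(n).
\]
This tends to zero along a subsequence, so the two limits agree.

Finally, \eqref{E-hol} follows from $\delta_{x,z}=\delta_{x,y}\delta_{y,z}$ and $\delta_{gx,gy}(v)=c(g,x)\delta_{x,y}(vg)c(g,y)^{-1}$, because $t\mapsto\gamma(t)g$ is again a geodesic ray.
\end{proof}

From now on let $x,y$ be independent with law $\mu$. For finite $E\subseteq G$, let $x^E$ be equal to $x$ on $E$ and to $y$ elsewhere. Any two of these configurations form a homoclinic pair. The next lemma is the specification step.

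\begin{lem}\label{L-spec}
There is a sequence $\varepsilon_n\to0$ such that, for all finite sets $E,E'\supseteq B(n)$,
\[
\PP\big(h(x^E,y)\neq h(x^{E'},y)\big)\leq2\varepsilon_n.
\]
\end{lem}

\begin{proof}
By compactness there is a bi-infinite geodesic $\gamma$ with $\gamma(0)$ the identity. The cones $\mathcal C^\pm=\bigcup_{t\geq0}B(t/3)\gamma(\pm t)$ meet only at the identity. Put
\[
E''=B(n)\cup(E\cap\mathcal C^+)\cup(E'\cap\mathcal C^-).
\]
Then $x^{E''}=x^E$ on $B(n)\cup\mathcal C^+$. For $t\geq0$ this set contains the ball about $\gamma(t)$ of radius $\max(t/3,n-t)\geq\max(t,n)/4$. Computing $h$ along the positive half of $\gamma$, we get
\[
\PP\big(h(x^E,x^{E''})\neq1\big)\leq\varepsilon_n:=\sum_{t\geq0}\tau\big(\max(t,n)/4\big),
\]
and $\varepsilon_n\to0$ by dominated convergence. The negative half of $\gamma$ gives the same bound for $h(x^{E''},x^{E'})$. Now apply \eqref{E-hol}.
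\end{proof}

\begin{proof}[Proof of Theorem \ref{T-div}]
By Lemma \ref{L-spec}, $h(x^E,y)$ converges in probability, as $E$ exhausts $G$, to a measurable function $F(x,y)$. The configuration $gx^E$ equals $gx$ on $Eg^{-1}$ and $gy$ elsewhere, so $h(gx^E,gy)\to F(gx,gy)$ in probability. Also $c(g,x^E)\to c(g,x)$ in probability. Passing to the limit in \eqref{E-hol}, we see that $F$ satisfies the hypothesis of Lemma \ref{L-untwist}(1).
\end{proof}

\section{Proof of Theorem \ref{T-Zd}}\label{S-Zd}

Until Section \ref{SS-end} we take $G=\Z^2$, and $R$ is the coding radius of any finitary map. Put
\[
W_r=\{v\in\Z^2:R(vx)>r\}.
\]
These sets decrease with $r$, and whether $v\in W_r$ depends only on the labels in $v+B(r)$. A \emph{path} is a self-avoiding sequence of sites with steps in $S$, so diagonal steps are allowed. \emph{Clusters} are components for this adjacency. The \emph{span} of a path is the distance between its endpoints.

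\begin{proposition}\label{P-perc}
If $\tau(r)=O(\log r/r)$, then for some $N$ the diameter of the cluster of the origin in $W_N$ has an exponential tail.
\end{proposition}

The reason is the following. A sparse set with finite range of dependence can contain long, nearly straight paths only in a few directions. A path in $W_N$ lies in every $W_r$ with $r\leq N$, so it has to bend at every scale. The bends will make it too long to fit into $W_N$.

\subsection{Scales}
Assume that $\tau(r)=O(\log r/r)$. Define
\[
\Lambda_k=2k^5,\qquad\rho_1=1,\qquad r_k=\Lambda_k\rho_k,\qquad\rho_{k+1}=\Lambda_k^2\rho_k.
\]
For $k\geq2$ we have $\log\rho_{k+1}\leq Ck\log k$, and hence
\begin{equation}\label{E-tail}
r\tau(r)\leq Ck\log k\qquad\text{for all }r\leq\rho_{k+1}.
\end{equation}
Let $C_1$ be a constant, to be fixed in Lemma \ref{L-length}. Let $n$ be large, $N=\rho_n$ and $m=\lceil\log n\rceil$. Put $k_0=m^3$. For $0\leq i<m$, let $k_{i+1}$ be the least integer with
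\begin{equation}\label{E-run}
\sum_{k_i<k<k_{i+1}-m}\frac1{k\log k}\geq C_14^{-i}.
\end{equation}
By minimality, $\sum_{k_0<k\leq k_m}1/(k\log k)\leq2C_1+m(m+2)/m^3$. On the other hand, $\sum_{m^3<k\leq n}1/(k\log k)\to\infty$ as $n\to\infty$. So $k_m\leq n$ for large $n$.

The constants $C$ in this section do not depend on $C_1$, $n$, $i$ or $k$. Every index $k>k_0$ is large when $n$ is large.

\subsection{Rich intervals of slopes}\label{SS-rich}
Fix $i<m$ and $k$ with $k_i<k<k_{i+1}-m$. Abbreviate
\[
a=\rho_{k_i},\quad\Lambda=\Lambda_k,\quad\rho=\rho_k,\quad r=\Lambda\rho,\quad\ell=\Lambda^2\rho,\quad L=\rho_{k_{i+1}},\quad Q=L/\ell.
\]
Then $4a/\rho<k^{-2}$ and $Q\geq e^{2m}\geq n^2$. Let
\[
V=\{v\in\Z^2:\#(W_r\cap(v+B(a)))\geq4^ia\}.
\]
Whether $v\in V$ depends only on the labels in $v+B(2r)$.

We consider half-open dyadic intervals $D\subseteq[-16,16]$ with length $k^{-2}\leq|D|\leq4$, and call them \emph{admissible}. There are at most $Ck^2$ of them. Let $\theta_D$ be the center of $D$, and let $w_D=100|D|$.

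\begin{definition}
Let $D$ be admissible and $(t,h)\in\Z^2$. A \emph{$D$-set at $(t,h)$} consists of $\Lambda/2$ points of $V$, lying in distinct columns among $t+\rho q$, $0\leq q<\Lambda$, such that
\begin{itemize}
\item each point is within vertical distance $2w_Dr$ of the line of slope $\theta_D$ through $(t,h)$;
\item the slope between any two of the points is within $w_D$ of $\theta_D$.
\end{itemize}
We call $D$ \emph{rich} if a $D$-set at the origin exists with probability at least $2^{-60}$.
\end{definition}

Richness is a deterministic property of $D$. The next lemma says that it is rare.

\begin{lem}\label{L-pack}
For large $n$ we have $\sum_{D\text{ rich}}|D|^{-1}\leq C4^{-i}k\log k$. In particular, every rich $D$ has $|D|\geq2k^{-2}$.
\end{lem}

\begin{proof}
Let $I_D=[\theta_D-2w_D,\theta_D+2w_D]$. Go through the rich intervals in order of increasing length, and select greedily a family $\mathcal D$ for which the $I_D$ are disjoint. For each rich $D'$ there is $D\in\mathcal D$ with $|D|\leq|D'|$ and $|\theta_D-\theta_{D'}|\leq400|D'|$. Given $D$, at most $801$ intervals $D'$ of each length satisfy this. Summing a geometric series, we see that it suffices to bound $\sum_{D\in\mathcal D}|D|^{-1}$.

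Put $H_D=\lceil5w_Dr\rceil$. For each $D\in\mathcal D$ and $h\in H_D\Z$, choose a $D$-set at $(0,h)$ if there is one. Call a point of a chosen set \emph{private} if it is more than $2a$ from all other chosen sets. Points in different columns are more than $2a$ apart, and so are two chosen sets with the same $D$. If $D\neq D'$, then the slopes in a $D$-set and in a $D'$-set differ by more than $w_D+w_{D'}>4a/\rho$. So these sets come within $2a$ of each other in at most one column.

A chosen set at $(0,h)$ lies within distance $Cr$ of $(0,h)$. It can therefore come within $2a$ of at most $Ck^2$ chosen sets for each $D'$, and of at most $Ck^4$ in all. Since $\Lambda=2k^5$, every chosen set has at least $\Lambda/4$ private points.

The balls of radius $a$ about the private points are disjoint, and each contains at least $4^ia$ sites of $W_r$. They lie in $\Lambda$ vertical strips of width $2a+1$. Counting the expected number of sites of $W_r$ in these strips per unit of height gives
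\[
\sum_{D\in\mathcal D}\frac{2^{-60}}{H_D}\cdot\frac\Lambda4\cdot4^ia\leq\Lambda(2a+1)\tau(r).
\]
The lemma follows from $H_D\leq600|D|r$ and \eqref{E-tail}.
\end{proof}

For admissible $D$, a \emph{$D$-track from $(t,y_0)$} is a sequence of points $(t+\rho q,y_q)\in V$, $0\leq q\leq\Lambda^2$, with
\begin{equation}\label{E-track}
\sum_{0\leq q<\Lambda^2}|y_{q+1}-y_q-\theta_D\rho|\leq w_D\ell/10.
\end{equation}

\begin{lem}\label{L-track}
If $D$ is not rich, then a $D$-track from a given site exists with probability at most $2^{-\Lambda}$.
\end{lem}

\begin{proof}
Write $w=w_D$. Given a track, put $u_q=y_q-y_0-\theta_D\rho q$. Call $q$ \emph{bad} if $|u_{q'}-u_q|>w\rho(q'-q)$ for some $q'>q$. Working from left to right, we can cover the bad indices by disjoint intervals $[q,q')$ of this kind. By \eqref{E-track} there are at most $\Lambda^2/10$ bad indices.

Consider the blocks $[p\Lambda,(p+1)\Lambda)$, $0\leq p<\Lambda$. At most $\Lambda/5$ of them contain more than $\Lambda/2$ bad indices. On at most $\Lambda/10$ of them the variation of $u$ exceeds $wr$. So at least $\Lambda/2$ blocks have neither defect.

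Put $\zeta_p=\lfloor2u_{p\Lambda}/(wr)\rfloor$ and $h_p=\lfloor y_0+\theta_Dpr+\zeta_pwr/2\rfloor$. In a block $p$ with neither defect, any $\Lambda/2$ indices which are not bad give a $D$-set at $(t+pr,h_p)$. Indeed, their vertical distance from the required line is at most $wr+wr/2+1\leq2wr$.

We have $\zeta_0=0$ and $\sum_p|\zeta_{p+1}-\zeta_p|\leq2\Lambda$. So there are at most $2^\Lambda\binom{3\Lambda}{\Lambda}\leq16^\Lambda$ possible sequences $(\zeta_p)$. Fix one. The existence of a $D$-set at $(t+pr,h_p)$ depends only on the labels in the columns $[t+(p-2)r,t+(p+3)r)$. These events are thus independent for $p$ in one residue class modulo $5$, and some class contains at least $\Lambda/10$ blocks with neither defect. Summing over $(\zeta_p)$ and over sets of blocks, we bound the probability by $16^\Lambda\cdot2^\Lambda\cdot(2^{-60})^{\Lambda/10}=2^{-\Lambda}$.
\end{proof}

Call a site \emph{exceptional} if a $D$-track starts there for some admissible $D$ which is not rich.

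\begin{lem}\label{L-exc}
For large $n$, the following holds with probability at least $1-(4N+1)^22^{-n^2}$. Every sequence of sites $(t+p\ell,y_p)$, $0\leq p<Q$, which starts in $B(2N)$ and satisfies $\sum_p|y_{p+1}-y_p|\leq6L$, has fewer than $Q/4$ exceptional terms.
\end{lem}

\begin{proof}
From a given starting point there are at most $2^Q\binom{(6\ell+1)Q}{Q}\leq(40\ell)^Q$ such sequences. By Lemma \ref{L-track}, a site is exceptional with probability at most $Ck^22^{-\Lambda}\leq2^{-\Lambda/2}$. For the terms of a fixed sequence whose indices have the same parity, these events are independent, because $4r<\ell$. So a fixed sequence has at least $Q/4$ exceptional terms with probability at most $2^Q2^{-\Lambda Q/16}$. Since $\log\ell\leq Ck\log k$, we have $80\ell\,2^{-\Lambda/16}\leq1/2$. The lemma follows from $Q\geq n^2$.
\end{proof}

\subsection{The length of paths}
Let $\Omega_n$ be the event that the conclusion of Lemma \ref{L-exc} holds for all pairs $(i,k)$ as above, and that it also holds when the two coordinates are interchanged throughout Section \ref{SS-rich}. There are at most $n$ pairs and $\log N\leq Cn\log n$. So $\PP(\Omega_n)\to1$.

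\begin{lem}\label{L-length}
If $C_1$ is large enough, then for large $n$ the following holds on $\Omega_n$. For $0\leq i\leq m$, every path in $W_N\cap B(2N)$ of span at least $\rho_{k_i}$ has at least $4^i\rho_{k_i}$ steps.
\end{lem}

\begin{proof}
The case $i=0$ is clear. Assume the statement for some $i<m$, and put $a=\rho_{k_i}$ and $L=\rho_{k_{i+1}}$. Suppose that a path in $W_N\cap B(2N)$ has span at least $L$ and fewer than $4^{i+1}L$ steps. Interchanging coordinates and reversing the path if necessary, we may assume that it starts in column $t_0$ and reaches column $t_0+L$. For $0\leq t\leq L$, let $(t_0+t,y(t))$ be its first site in column $t_0+t$.

Cut the path each time it reaches distance $a$ from the previous cut point. By induction there are fewer than $4L/a$ complete pieces. Every site of the path is within $a$ of the preceding cut point, so
\begin{equation}\label{E-BV}
\sum_{0\leq q<L/a}|y((q+1)a)-y(qa)|\leq4L+2L=6L.
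\end{equation}
From any of its sites, the path can be followed in one of the two directions until it first reaches distance $a$. By induction again, the ball of radius $a$ about each of its sites contains at least $4^ia$ sites of $W_N$.

For $k_i\leq k\leq k_{i+1}$, divide $[0,L]$ into intervals of length $\rho_k$. The \emph{slope} of $y$ on an interval is the difference quotient at its endpoints. Let $\mathcal E_k$ be the mean absolute difference of the slopes on two independent uniformly chosen intervals. By \eqref{E-BV}, $0\leq\mathcal E_k\leq12$. We claim that
\begin{equation}\label{E-gain}
\mathcal E_k-\mathcal E_{k+1}\geq\frac{4^i}{Ck\log k}\qquad\text{for }k_i<k<k_{i+1}-m.
\end{equation}
Summing this and using \eqref{E-run} gives $12\geq C_1/C$, which is a contradiction for large $C_1$.

To prove \eqref{E-gain}, fix $k$ and use the notation of Section \ref{SS-rich}. Since $W_N\subseteq W_r$, the path lies in $V$. Let $J$ run over the $Q$ intervals of length $\ell$. Let $\xi_J$ be the slope on a uniformly chosen one of the $\Lambda^2$ intervals of length $\rho$ in $J$. Writing $\mathrm E$ for the mean over this choice, put
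\[
\theta_J=\mathrm E\,\xi_J,\qquad\sigma_J=\mathrm E\,|\xi_J-\theta_J|.
\]
Thus $\theta_J$ is the slope on $J$.

By \eqref{E-BV}, at least half of the intervals $J$ have $\mathrm E|\xi_J|\leq12$. For these, let $D_J$ be the shortest dyadic interval containing $\theta_J$ with $|D_J|\geq\max(\sigma_J/8,k^{-2})$. It is admissible, and $\mathrm E|\xi_J-\theta_{D_J}|\leq9|D_J|$. So the graph of $y$ over $J$, sampled at the multiples of $\rho$, gives a $D_J$-track. By \eqref{E-BV} and the definition of $\Omega_n$, fewer than $Q/4$ of these tracks start at an exceptional site. Hence $D_J$ is rich for at least $Q/4$ intervals $J$. For these, Lemma \ref{L-pack} gives $|D_J|\geq2k^{-2}$, and then $\sigma_J>4|D_J|$ by minimality of $D_J$.

With $\xi'_{J'}$ an independent copy of $\xi_{J'}$, we have
\[
\mathcal E_k-\mathcal E_{k+1}=Q^{-2}\sum_{J,J'}\big(\mathrm E|\xi_J-\xi'_{J'}|-|\theta_J-\theta_{J'}|\big).
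\]
By Jensen's inequality every term is nonnegative, and
\[
\mathrm E|\xi_J-\xi'_{J'}|\geq\mathrm E|\xi_J-\theta_{J'}|\geq\sigma_J-|\theta_J-\theta_{J'}|.
\]
So if $D_J=D_{J'}=D$ is rich, the term is at least $\sigma_J-2|D|\geq2|D|$. Let $\nu_D$ be the proportion of intervals $J$ with $D_J=D$. Then $\sum_{D\text{ rich}}\nu_D\geq1/4$, and the Cauchy--Schwarz inequality gives
\[
\mathcal E_k-\mathcal E_{k+1}\geq2\sum_{D\text{ rich}}|D|\nu_D^2\geq\frac18\Big(\sum_{D\text{ rich}}|D|^{-1}\Big)^{-1}.
\]
Now \eqref{E-gain} follows from Lemma \ref{L-pack}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-perc}]
Let $\mathcal X_n$ be the event that $W_N\cap B(2N)$ contains a path of span at least $N$. Since $\rho_{k_m}$ divides $N$, such a path contains $N/\rho_{k_m}$ consecutive pieces of span $\rho_{k_m}$. On $\Omega_n$ it therefore has at least $4^mN$ sites. By Markov's inequality and \eqref{E-tail},
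\[
\PP(\mathcal X_n\cap\Omega_n)\leq\frac{(4N+1)^2\tau(N)}{4^mN}\leq\frac{Cn\log n}{n^{\log4}}.
\]
Hence $\PP(\mathcal X_n)\to0$.

Call $z\in\Z^2$ open if the translate of $\mathcal X_n$ by $Nz$ occurs. This depends only on the labels in $Nz+B(3N)$, so the open sites form a $6$-dependent percolation. If a cluster of $W_N$ of diameter greater than $4N$ meets $Nz+[0,N)^2$, then $z$ is open. There are at most $8^t$ paths with $t$ steps from the origin, and each is open with probability at most $\PP(\mathcal X_n)^{t/169}$. For large $n$ this gives the exponential tail.
\end{proof}

\subsection{Untwisting the cocycle}\label{SS-end}

\begin{proof}[Proof of Theorem \ref{T-Zd}]
First let $d=2$, and take $N$ from Proposition \ref{P-perc}. A cocycle is the same as an equivariant assignment of elements of $H$ to the nearest-neighbor edges $(v,v+e_i)$ whose product around every unit square is trivial. If an edge has an endpoint $v\notin W_N$, then its value under $c$ is determined by the labels in $v+B(N)$. We keep all these values.

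Every other edge lies in a cluster of $W_N$, which is finite. For each cluster, choose values on its edges so that every square meeting the cluster has trivial product. This is possible, since $c$ itself provides such values. To make the choice equivariant, translate the lexicographically least site of the cluster to the origin, and take the first solution in a fixed enumeration. No square meets two clusters, so we obtain a cocycle $c'$. Its coding radius has an exponential tail. By Theorem \ref{T-div}, $c'$ is trivial.

Almost surely, for all large $j$, every cluster meeting $B(2^{j+2})$ has diameter less than $2^{j-1}$. By planar duality, $\Z^2\setminus W_N$ then contains a nearest-neighbor circuit around the origin in every large annulus $B(2^{j+1})\setminus B(2^j)$, and paths joining consecutive circuits. So it has a unique infinite nearest-neighbor component. On this component $v\mapsto c'(v,x)^{-1}c(v,x)$ has a constant value $b(x)$. The cocycle identity gives $b(gx)=c'(g,x)b(x)c(g,x)^{-1}$. Thus $c$ is cohomologous to $c'$, and is trivial.

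If $d>2$, the action of $\Z^2\times\{0\}$ is a Bernoulli shift with base $A^{\Z^{d-2}}$. Passing to this action does not increase the coding radius. So the restriction of $c$ is trivial, and Lemma \ref{L-untwist}(2) applies.
\end{proof}

\section{Proof of Theorem \ref{T-color}}\label{S-color}

\subsection{The case $\beta\leq1$}\label{SS-lower}
Let $\phi:X\to\Z/3\Z$ define a proper coloring $v\mapsto\phi(vx)$, and suppose that its coding radius has tail $O(\log r/r)$. Let $c(e_i,x)\in\{-1,1\}$ be congruent to $\phi(e_ix)-\phi(x)$ modulo $3$. The signed sum of these values around a unit square is divisible by $6$ and has absolute value at most $4$, so it vanishes. We obtain a cocycle $c:\Z^d\times X\to\Z$ whose coding radius also has tail $O(\log r/r)$. By Theorem \ref{T-Zd},
\[
c(v,x)=\psi(v)+b(vx)-b(x)
\]
for a homomorphism $\psi:\Z^d\to\Z$ and a measurable $b:X\to\Z$.

Let $n$ be large and coprime to $6$, and put $v=ne_1$. By mixing, with positive probability $b(vx)=b(x)$ and $\phi(vx)=\phi(x)$. On this event $n\psi(e_1)=c(v,x)$ is odd, divisible by $3$, and at most $n$ in absolute value. So $\psi(e_1)$ is an odd multiple of $3$ with $|\psi(e_1)|\leq1$. This is impossible.

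\subsection{The case $\beta>1$}\label{SS-upper}
We construct a sequence of partitions of $\Z^d$ into finite cells. Two nearby sites will be separated by a bounded number of them, and it will soon be possible to certify that no later partition separates them. Constants here depend only on $d$ and $\beta$.

Take $K$ from Lemma \ref{L-net}. Put $M=K(d+1)$, and identify $\{1,\dots,M\}$ with the set of pairs $(\kappa,i)$, $1\leq\kappa\leq K$, $0\leq i\leq d$. Define
\[
T=6M,\qquad s_1=3T,\qquad s_{j+1}=(3M+1)s_j,\qquad r_j=\lceil j^\beta\rceil s_{j+1}.
\]
The \emph{data of level $j$} are a marked net $Z_j$ at scale $r_j$, and i.i.d.\ offsets $o_j(z)$, $z\in\Z^d$, uniform in $\{0,\dots,Ms_j-1\}$. All nets and offsets are produced from independent components of the labels.

We define maps $p_{j,b}:\Z^d\to\Z^d$ for $j\geq0$, $1\leq b\leq M$, satisfying
\begin{equation}\label{E-disp}
|p_{j,b}(v)-v|\leq s_{j+1}/3,
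\end{equation}
and maps $z_{j,b}:\Z^d\to Z_j$ for $j\geq1$, $0\leq b\leq M$. Let every $p_{0,b}$ be the identity. For $j\geq1$ proceed as follows.
\begin{itemize}
\item For $0\leq b\leq M$, let $z_{j,b}(v)$ be the point of least mark among those $z\in Z_j$ with
\begin{equation}\label{E-test}
|p_{j-1,(\kappa(z),0)}(v)-z|\leq3r_j+bs_j.
\end{equation}
By \eqref{E-disp} and Lemma \ref{L-net}, such points exist and have distinct marks.
\item For $1\leq b\leq M$, put $z=z_{j,b}(v)$. The $i$th coordinate of $p_{j,b}(v)$ is obtained by rounding the $i$th coordinate of $p_{j-1,(\kappa(z),i)}(v)$ down to the progression
\begin{equation}\label{E-prog}
z_i+o_j(z)+bs_j+Ms_j\Z.
\end{equation}
\end{itemize}
Then \eqref{E-disp} holds by induction, and all these maps are translation-equivariant. The partitions mentioned above are given by the fibers of the maps $z_{j,0}$.

Fix sites $u,v$ with $|u-v|\leq T$. Let $N_j(u,v)$ consist of those $b\in\{1,\dots,M\}$ with $p_{j,b}(u)\neq p_{j,b}(v)$, together with $0$ if $j\geq1$ and $z_{j,0}(u)\neq z_{j,0}(v)$. We write $N_j$ for short. By \eqref{E-disp},
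\begin{equation}\label{E-close}
|p_{j-1,a}(u)-p_{j-1,a}(v)|\leq s_j\qquad(j\geq1,\ 1\leq a\leq M).
\end{equation}

\begin{lem}\label{L-count}
For $j\geq1$ we have $\#N_j\leq\#(N_{j-1}\setminus\{0\})$. Consequently $z_{j,0}(u)\neq z_{j,0}(v)$ for at most $M$ values of $j$, and once $N_j$ is empty it remains empty.
\end{lem}

\begin{proof}
We define an injection $N_j\to N_{j-1}\setminus\{0\}$. Every $z$ satisfying \eqref{E-test} for $u$ or for $v$ lies within $5r_j$ of $u$, so it is determined by its mark. Let $b\in N_j$.

Suppose that $z_{j,b}(u)\neq z_{j,b}(v)$. Then some $z\in Z_j$ satisfies \eqref{E-test} for exactly one of $u,v$. Send $b$ to $a=(\kappa(z),0)$, which belongs to $N_{j-1}$. The index $a$ determines $z$. By \eqref{E-close}, the distances from $z$ to $p_{j-1,a}(u)$ and $p_{j-1,a}(v)$ differ by at most $s_j$. So only one threshold $3r_j+bs_j$ can separate them, and $a$ determines $b$.

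Otherwise $z_{j,b}(u)=z_{j,b}(v)=z$, we have $b\geq1$, and $p_{j,b}(u)$ and $p_{j,b}(v)$ differ in some coordinate $i\geq1$. Send $b$ to $a=(\kappa(z),i)$. Let $t\leq t'$ be the $i$th coordinates of $p_{j-1,a}(u)$ and $p_{j-1,a}(v)$, in increasing order. Then $(t,t']$ meets \eqref{E-prog}, so $a\in N_{j-1}$. By \eqref{E-close}, this interval contains only one point of $z_i+o_j(z)+s_j\Z$. So again $a$ determines $z$ and $b$.
\end{proof}

\begin{lem}\label{L-alive}
We have $\PP(N_j\neq\emptyset)\leq C/s_j$ for $j\geq1$.
\end{lem}

\begin{proof}
Let $\lambda_j=\max_{b,i}\EE|p_{j,b}(u)_i-p_{j,b}(v)_i|$, so that $\lambda_0\leq T$. Condition on the data of the levels below $j$, and put
\[
\Delta_{a,i}=|p_{j-1,a}(u)_i-p_{j-1,a}(v)_i|,\qquad\Delta=\sum_{a,i}\Delta_{a,i}.
\]
Then $\EE\Delta\leq Md\lambda_{j-1}$. By stationarity and separation, a given site belongs to $Z_j$ with probability at most $r_j^{-d}$. Fix $b$.

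If $z_{j,b}(u)\neq z_{j,b}(v)$, then for some $\kappa$ the net $Z_j$ meets the symmetric difference of the cubes of radius $3r_j+bs_j$ about $p_{j-1,(\kappa,0)}(u)$ and $p_{j-1,(\kappa,0)}(v)$. This has conditional probability at most $C\Delta/r_j$. On this event we use the bound $|p_{j,b}(u)-p_{j,b}(v)|\leq s_{j+1}$ from \eqref{E-close}.

Suppose instead that $z_{j,b}(u)=z_{j,b}(v)$, let $\kappa$ be its mark, and let $b\geq1$. Averaging over the offset, we see that $|p_{j,b}(u)_i-p_{j,b}(v)_i|$ has mean exactly $\Delta_{(\kappa,i),i}$, and is nonzero with probability at most $\Delta/s_j$. The two cases together show that
\[
\PP(N_j\neq\emptyset)\leq C\lambda_{j-1}/s_j.
\]

It remains to bound $\lambda_j$. Let $\kappa^*$ be the least mark occurring in $Z_j\cap(u+B(3r_j+bs_j))$. It is independent of the lower levels. By \eqref{E-disp}, it equals the mark of $z_{j,b}(u)$ unless $Z_j$ has a point within $s_j$ of the boundary of this cube, which has probability at most $Cs_j/r_j$. So the conditional mean of $|p_{j,b}(u)_i-p_{j,b}(v)_i|$ is at most
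\[
\sum_{\kappa}\PP(\kappa^*=\kappa)\Delta_{(\kappa,i),i}+C\Delta s_{j+1}/r_j.
\]
Taking expectations gives $\lambda_j\leq(1+Cj^{-\beta})\lambda_{j-1}$. Since $\beta>1$, the sequence $\lambda_j$ is bounded.
\end{proof}

We can now define the coloring. Let $\pi(w)\in\{0,1\}$ be the parity of the sum of the coordinates of $w$. Put
\[
f_0(v)=\pi(z_{1,0}(v)-v),\qquad f_j(v)=\pi(z_{j+1,0}(v)-z_{j,0}(v))\quad(j\geq1),
\]
and $F(u,v)=\sum_{j\geq1}(f_j(u)-f_j(v))$. By Lemma \ref{L-count}, this sum has at most $2M$ nonzero terms when $|u-v|\leq T$. It therefore has finitely many for all $u,v$, and $F(u,w)=F(u,v)+F(v,w)$. Define
\[
\eta(v)=f_0(v)+T^{-d}\sum_{w\in v+[0,T)^d}F(v,w),
\]
and give $v$ the color $\lfloor3\eta(v)/2\rfloor$ modulo $3$. This rule is translation-equivariant. The next two lemmas complete the proof of Theorem \ref{T-color}.

\begin{lem}\label{L-proper}
The coloring is proper.
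\end{lem}

\begin{proof}
Let $u=v+e_i$. By additivity of $F$,
\[
\eta(u)-\eta(v)=\sum_{j\geq0}(f_j(u)-f_j(v))+T^{-d}\sum_wF(w,w+Te_i),
\]
where $w$ runs over the $T^{d-1}$ sites of $v+[0,T)^d$ with $w_i=v_i$. We have $\sum_{j<J}f_j(v)\equiv\pi(z_{J,0}(v)-v)$ modulo $2$, and $z_{J,0}(u)=z_{J,0}(v)$ for large $J$. So the first sum is an odd integer. The second term has absolute value at most $2M/T=1/3$. Hence $\frac32(\eta(u)-\eta(v))\in[1,2]+3\Z$, and the two colors differ.
\end{proof}

\begin{lem}
The coding radius of the coloring satisfies $\PP(R>r)=O((\log r)^\beta/r)$.
\end{lem}

\begin{proof}
Let $J$ be the least $j\geq1$ such that $N_j(0,w)=\emptyset$ for all $w\in[0,T)^d$. By Lemma \ref{L-alive}, $\PP(J\geq j)\leq C/s_j$. By Lemma \ref{L-count}, $f_j$ is constant on $[0,T)^d$ for all $j\geq J$. So we can compute $\eta(0)$ by reading the levels in turn and stopping at level $J$. At level $j$ we need only the data in $B(5r_j)$. Let $R_j$ be the coding radius of these data. Then $R\leq\max_{j\leq J}R_j$.

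The variable $R_j$ depends only on the labels of level $j$, so it is independent of the event $\{J\geq j\}$. By Lemma \ref{L-net},
\[
\PP(R>r)\leq C\sum_{j\geq1}s_j^{-1}\min\{1,(r_j/r)^2\}.
\]
For large $r$, let $j_0$ be the largest index with $r_{j_0}\leq r$. Then $j_0\leq C\log r$. Since $s_j^{-1}\leq Cj^\beta/r_j$, the terms with $j>j_0$ sum to at most $C/s_{j_0+1}\leq Cj_0^\beta/r$. The other terms sum to at most $Cj_0^\beta r^{-2}\sum_{j\leq j_0}r_j\leq Cj_0^\beta/r$.
\end{proof}

\section{Examples and remarks}

Proposition \ref{P-perc} gives a gap in the possible tails for every local constraint in the plane.

\begin{cor}\label{C-gap}
Let $Y$ be a $\Z^2$ shift of finite type. If some finitary factor of an i.i.d.\ process lies in $Y$ almost surely and satisfies $\PP(R>r)=O(\log r/r)$, then there is another whose coding radius has an exponential tail.
\end{cor}

\begin{proof}
After passing to a higher block presentation, which preserves both tail conditions, we may assume that all constraints involve nearest neighbors. Take $N$ from Proposition \ref{P-perc} and keep the symbols outside $W_N$. Fill each cluster with its first legal completion, as in Section \ref{SS-end}.
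\end{proof}

\begin{remark}
By Theorem \ref{T-color}, the factor $\log r$ cannot be replaced by $(\log r)^\beta$ with $\beta>1$, either here or in Theorem \ref{T-Zd}. For $3$-colorings alone, the case $\beta\leq1$ also follows from Corollary \ref{C-gap} and the bound $\EE R^2=\infty$ of \cite{HSW}, after restricting to a coordinate plane.
\end{remark}

\begin{example}[\textbf{Odd cycles}]
Theorem \ref{T-color} holds for graph homomorphisms from $\Z^d$ to a cycle of any odd length $q\geq3$. In Section \ref{SS-lower}, replace $3$ by $q$ and $6$ by $2q$. In Section \ref{SS-upper}, take $T=2qM$ and the color $\lfloor q\eta(v)/2\rfloor$ modulo $q$. Adjacent colors then differ by $\pm(q-1)/2$ modulo $q$, and these differences define a $q$-cycle.
\end{example}

\begin{example}[\textbf{Dominoes and bars}]
Let $q\geq2$. No finitary tiling of the square grid by $q\times1$ and $1\times q$ bars has tail $O(\log r/r)$. To see this, use the tiling group method of \cite{CL} with $H=\langle a,b\mid a^q,b^q\rangle$. Give the value $a$ to the horizontal edges and $b$ to the vertical edges on the boundaries of the tiles. Each tile has trivial boundary word, so this extends uniquely to a cocycle. Its image in the abelianization $(\Z/q\Z)^2$ is the homomorphism $v\mapsto v\bmod q$. If the cocycle were cohomologous to a homomorphism $\psi$, then by mixing $\psi$ would induce the same map onto $(\Z/q\Z)^2$. This is impossible, since abelian subgroups of $H$ are cyclic. Now apply Theorem \ref{T-Zd}.
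\end{example}

\begin{example}[\textbf{Other groups}]
For a one-ended group, the hypotheses of Theorem \ref{T-div} hold in each of the following cases:
\begin{itemize}
\item the divergence is linear and $\EE R<\infty$;
\item $\Div(n)=O(n^p)$ and $\EE R^p<\infty$, where $p\geq1$;
\item the divergence is sub-exponential and $R$ has an exponential tail.
\end{itemize}
Many such groups are listed in \cite[Section 5]{CJ2}. The first case covers $SL_n(\Z)$ for $n\geq3$ and the finitely generated solvable groups which are not virtually cyclic. The second covers one-ended right-angled Artin groups and $\operatorname{Out}(F_n)$ for $n\geq3$.
\end{example}

Both halves of Theorem \ref{T-color} depend on whether a series converges: see \eqref{E-run} and the end of the proof of Lemma \ref{L-alive}. This suggests an integral test.

\begin{question}
Does every finitary $3$-coloring of $\Z^2$ satisfy $\sum_{r\geq1}\big(r^2\,\PP(R>r)\big)^{-1}<\infty$?
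\end{question}

\end{document}
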